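\documentclass[a4paper,autoref,thm-restate]{lipics-v2021}
\usepackage{mathtools}
\hideLIPIcs
\nolinenumbers

\title{Simpler Approximation Schemes for Stabbing Rectilinear Polygons}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{Stabbing, rectilinear polygons, QPTAS, PTAS}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\stabbing}{\textsc{Stabbing}}

\begin{document}
\maketitle

\begin{abstract}
We consider the task of stabbing $n$ rectilinear polygons with horizontal line segments of minimum total length, where each polygon is a stack of at most $k$ rectangles. Khan, Subramanian, Widmann, and Wiese [2024] found two approximation schemes for it: a QPTAS if the polygons satisfy the \emph{hourglass condition}, and a PTAS if $k$ is constant and the widths within each polygon differ by at most a constant factor. Their PTAS uses the PTAS for rectangles [Khan, Subramanian, and Wiese, 2022] as a subroutine.

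In this paper, we obtain both theorems from one short, self-contained argument. We represent each polygon by a single point and run a dynamic program with two operations: split the points by a line, or buy a few segments. We need neither an approximation algorithm as a subroutine nor any rounding of the input or of the optimal solution. The running times also improve, to $(kn)^{O(\eps^{-2}\log n)}$ for the QPTAS and to $n^{O(\eps^{-2})}$ for the PTAS.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In the \stabbing{} problem we look for horizontal line segments of minimum total length such that each of $n$ given objects in the plane is crossed from left to right by one of them. This geometric case of weighted \textsc{Set Cover} goes back to Chan, van Dijk, Fleszar, Spoerhase, and Wolff~\cite{Chan}, who were motivated by frequency allocation and network design. For axis-parallel rectangles they proved $\mathsf{NP}$-hardness and gave an $O(1)$-approximation. A QPTAS by Eisenbrand, Gallato, Svensson, and Venzin~\cite{EGSV} followed, and then a PTAS by Khan, Subramanian, and Wiese~\cite{KSW}.

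Khan, Subramanian, Widmann, and Wiese~\cite{KSWW} moved from rectangles to \emph{$k$-shapes}, i.e., stacks of at most $k$ rectangles whose touching edges are nested. They showed that the problem is $\mathsf{APX}$-hard already for $3$-shapes, and their main results are approximation schemes under two separate conditions. The first is a QPTAS for hourglass shapes, which include L-shapes and T-shapes. The second is a PTAS for constant $k$ when the rectangles of each shape have a bounded ratio of widths.

To our knowledge, the proofs in~\cite{KSWW} are the only known ones. Both cut the plane along vertical lines, and much of the work goes into the shapes that these lines hit. Such shapes are handed to another approximation algorithm, namely one for \textsc{Set Cover} in the QPTAS and the whole scheme of~\cite{KSW} in the PTAS, and one has to prove that they are cheap to stab. This raises the question whether they need any special treatment at all.

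\subsection{Our contribution}

We show that they do not. This leads to a single algorithm and a common analysis for both schemes (Theorems~\ref{thm:qptas} and~\ref{thm:ptas}), which use no earlier result. The hardness results and the $O(k)$-approximation of~\cite{KSWW} already have short proofs, and we do not revisit them.

Our first idea is to represent each shape by an \emph{anchor}, a point of its narrowest rectangle. When we cut the plane, each shape follows its anchor, even if it sticks out of its region. Thus no shape is ever set aside or modified. If an optimal segment is needed on both sides of a vertical cut, we buy it twice. In a randomly shifted grid this happens with probability at most $\eps$.

Our second idea concerns the horizontal cuts, which we call \emph{walls}. We build a wall at the median height whenever a region holds $2m$ optimal segments, for a parameter $m$, and we also count the segments inherited from coarser levels of the grid. One count along vertical lines then pays for the walls of all levels at once. In contrast, the error of the QPTAS in~\cite{KSWW} accumulates from level to level. Our rule also keeps the number of inherited segments small, for which the PTASs in~\cite{KSW,KSWW} align the optimal solution to the grid. As a result, our PTAS needs just one short lemma beyond the QPTAS.

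For comparison, the arXiv version of~\cite{KSWW} states running times of $n^{O(\eps^{-4}\log^3 n)}$ and $(kn/\eps)^{O(\eps^{-3})}$. We obtain $(kn)^{O(\eps^{-2}\log n)}$ and, for constant $k$ and width ratio, $n^{O(\eps^{-2})}$. For $k=1$ we also get a new proof of the PTAS for rectangles.

Several ingredients come from earlier work. Shifted vertical strips and horizontal cuts that are charged to the optimum were used for \stabbing{} in~\cite{EGSV}. The hierarchical grid and a dynamic program over boxes with a few remembered segments appear in~\cite{KSW,KSWW}. Lemma~\ref{lem:hourglass} is a form of the observation in~\cite{KSWW} that an hourglass stays connected when its wide parts are removed. Shifting is due to Hochbaum and Maass~\cite{HM}, and its hierarchical version is familiar from Arora~\cite{Arora}. Splitting an overfull block at its median is the rule of B-trees~\cite{BM}.

\subsection{Other related work}

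Das, Fleszar, Kobourov, Spoerhase, Veeramoni, and Wolff~\cite{Das} stab rectangles that meet a common vertical line as a step of their algorithm for \textsc{Generalized Minimum Manhattan Network}. If the $x$-projections of the rectangles form a laminar family, then \stabbing{} can be solved exactly, which yields an $8$-approximation for arbitrary rectangles~\cite{EGSV}.

A different problem asks for the fewest axis-parallel \emph{lines} that stab given rectangles. Gaur, Ibaraki, and Krishnamurti~\cite{GIK} gave a $2$-approximation for it. See Elbassioni, Gajjala, and Ray~\cite{EGR} for recent hardness results on problems of this type.

\section{Preliminaries}\label{sec:preliminaries}

All input rectangles are closed and axis-parallel, and all segments are closed and horizontal. We write $\pi(\cdot)$ for the projection to the $x$-axis, $|\cdot|$ for length, and $\#$ for cardinality. The \emph{height} $y(s)$ of a segment $s$ is its $y$-coordinate. The cost of a set $S$ of segments is $c(S):=\sum_{s\in S}|s|$. A segment $s$ \emph{stabs} a rectangle $R$ if $s$ intersects $R$ and $\pi(R)\subseteq\pi(s)$. The \emph{width} of $R$ is $w(R):=|\pi(R)|$.

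\begin{definition}[$k$-shape]
A \emph{$k$-shape} $K$ is a union of rectangles $R_1,\dots,R_\ell$ with $\ell\le k$ in which, for each $i<\ell$, one of the top edge of $R_i$ and the bottom edge of $R_{i+1}$ contains the other. A segment \emph{stabs} $K$ if it stabs some $R_i$.
\end{definition}

In $k$-\stabbing{} we are given a set $\K$ of $n$ $k$-shapes, and we want to stab all of them with a set of segments of minimum cost. We assume that all widths are positive, since other shapes can be stabbed for free, and that $n\ge2$. For $X\subseteq\K$ and a set $S$ of segments, let $X-S$ denote the shapes in $X$ that no segment of $S$ stabs.

A segment $[a,b]\times\{y\}$ is a \emph{candidate} if $a$ and $b$ are $x$-coordinates, and $y$ is a $y$-coordinate, of corners of input rectangles. There are at most $(2kn)^3$ candidates. The following standard fact is proved in Appendix~\ref{app:proofs}.

\begin{restatable}{lemma}{candidates}\label{lem:candidates}
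Some optimal solution consists of at most $n$ candidates. Moreover, a segment at the height of a candidate either stabs no shape or contains a candidate that stabs exactly the same shapes.
\end{restatable}

We fix such a solution and write $\OPT$ both for it and for its cost.

The \emph{anchor} $(x_K,y_K)$ of a shape $K$ is the bottom-left corner of a narrowest rectangle of $K$. Given a parameter $\rho\ge1$ and a segment $s$, let $s^+$ be the closed interval of length $\rho|s|$ with the same midpoint as $\pi(s)$. Both classes of shapes that we study have the following property, which lets us slide a stabbing segment towards the anchor.

\begin{definition}\label{def:slidable}
A shape $K$ is \emph{$\rho$-slidable} if, for every segment $s$ that stabs $K$,
\begin{romanenumerate}
\item $x_K\in s^+$, and
\item $s^+\times\{h\}$ stabs $K$ for every $h$ in the closed interval between $y_K$ and $y(s)$.
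\end{romanenumerate}
\end{definition}

\section{Quasi-polynomial-time approximation scheme}\label{sec:qptas}

In this section, we describe our algorithm and show that it is a QPTAS for hourglass shapes.

\begin{definition}\label{def:hourglass}
A $k$-shape $R_1\cup\dots\cup R_\ell$ satisfies the \emph{hourglass condition} if $w(R_1)\ge\dots\ge w(R_p)\le\dots\le w(R_\ell)$ for some $p$.
\end{definition}

This is the condition as described in the introduction of~\cite{KSWW}. The formal definition there forbids a rectangle that is strictly wider than both of its neighbors. The two agree once consecutive rectangles of equal width are merged. This merging has to be understood in~\cite{KSWW}, since otherwise the $\mathsf{APX}$-hard $3$-shapes would qualify after cutting their middle rectangle in two.

\begin{lemma}\label{lem:hourglass}
A shape $K$ that satisfies the hourglass condition is $1$-slidable.
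\end{lemma}
\begin{proof}
Let the anchor be the corner of $R_p$, and let $s$ stab $R_i$. On the way from $R_i$ to $R_p$ the widths do not increase, and consecutive projections are nested. Hence $\pi(s)$ contains the projections of all rectangles on this way, and in particular $x_K$. Every height between $y(s)$ and $y_K$ occurs in one of these rectangles.
\end{proof}

Our algorithm is a dynamic program with a parameter $q\in\N$. A \emph{box} is a product of two arbitrary intervals, possibly unbounded. We call a set $X\subseteq\K$ \emph{$q$-simple} if
\[
X=\{K\in\K : (x_K,y_K)\in B \text{ and } |\pi(K)|\le t\}-S
\]
for a box $B$, a threshold $t\in[0,\infty]$, and a set $S$ of at most $q$ candidates. (Finite thresholds are needed only in Section~\ref{sec:ptas}.) For each $q$-simple set $X$, in order of increasing size, we compute a set $\DP(X)$ of segments that stabs $X$. We set $\DP(\emptyset):=\emptyset$. For $X\neq\emptyset$ we store the cheapest of the following solutions.
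\begin{enumerate}
\item \emph{Split operation.} For some $a\in\R$, partition $X$ into nonempty sets $Y$ and $Z$, either by whether $x_K<a$ or by whether $y_K<a$. Take $\DP(Y)\cup\DP(Z)$. Both parts are $q$-simple, since only the box changes.
\item \emph{Buy operation.} Choose a set $S$ of at most $q$ candidates such that $X-S$ is a $q$-simple proper subset of $X$. Take $S\cup\DP(X-S)$.
\end{enumerate}
Let $f(X)$ be the cost of $\DP(X)$, where $f(X):=\infty$ if no operation yields a solution. We output $\DP(\K)$. Counting the $q$-simple sets gives the running time (see Appendix~\ref{app:proofs}).

\begin{restatable}{lemma}{runtime}\label{lem:runtime}
The dynamic program runs in time $(kn)^{O(q)}$.
\end{restatable}

\subsection{Analysis}\label{sec:analysis}

Assume that all shapes are $\rho$-slidable. For the QPTAS one may read $\rho=1$ throughout. Let $\eps\in(0,1]$ and define
\[
m:=\lceil 36\rho/\eps^2\rceil,\qquad L:=\lceil\log_2 n\rceil,\qquad u:=\OPT/n .
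\]
We use $\OPT$ to construct a cheap sequence of operations. The algorithm does not need to know any of the objects below.

\subparagraph{Strips.}
The \emph{level} $j(s)$ of a segment $s\in\OPT$ is the least integer $j\ge0$ with $|s|\le2^ju$. Note that $j(s)\le L$. Let $w_j:=2^ju\rho/\eps$. Since $2^{j(s)}u\le 2|s|+u$ and $\OPT$ has at most $n$ segments,
\begin{equation}\label{eq:widths}
|s^+|\le\eps\, w_{j(s)}\quad\text{for all }s\in\OPT,
\qquad\text{and}\qquad
\sum_{s\in\OPT}w_{j(s)}\le\frac{3\rho}{\eps}\,\OPT .
\end{equation}
Choose an offset $r\in[0,w_L)$ uniformly at random. For $j=0,\dots,L$, the \emph{strips of level $j$} are the intervals $[r+iw_j,\,r+(i+1)w_j)$ with $i\in\Z$. Each strip of level $j<L$ is one half of a strip of level $j+1$, its \emph{parent}. For a strip $I$, let $3I$ be the closed interval of length $3|I|$ with the same midpoint.

We assign each $s\in\OPT$ to every strip $I$ of level $j(s)$ that intersects $s^+$. Note that then $s^+\subseteq 3I$. Let $A(I)$ be the set of segments assigned to $I$, and let $A^*(I)$ be the union of the sets $A(I')$ over all strips $I'\supseteq I$. By~\eqref{eq:widths}, each segment is assigned to at most two strips, and to two with probability at most $\eps$. So we can fix $r$ such that
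\begin{equation}\label{eq:shift}
\sum_I c(A(I))\le(1+\eps)\OPT,
\end{equation}
where the sum ranges over the strips of all levels.

\subparagraph{Walls.}
Going from level $L$ down to level $0$, we define for each strip $I$ a finite set $H(I)$ of heights. Its \emph{gaps} are the maximal open intervals of $\R\setminus H(I)$. Initially, $H(I)$ is the set of the parent of $I$, or empty on level $L$. Then we apply the following rule as long as possible.
\begin{quote}
If at least $2m$ segments of $A^*(I)$ have their heights in the same gap, let $h$ be the height of the $m$-th lowest of them. Add $h$ to $H(I)$ and \emph{build the wall} $3I\times\{h\}$ at $I$.
\end{quote}
This terminates, since each step adds a new height of a segment of $\OPT$. Each $h\in H(I)$ comes with one wall. It was built at some strip $I'\supseteq I$, so its projection contains $3I$.

\begin{lemma}\label{lem:walls}
The total length of all walls is at most $\eps\cdot\OPT$.
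\end{lemma}
\begin{proof}
Whenever $H(I)\neq\emptyset$, the closure of each gap contains the heights of at least $m$ segments of $A^*(I)$. Indeed, this holds for the two gaps created by a step of the rule, and it is preserved from parent to child because $A^*$ only grows. A height lies in the closure of at most two gaps, so $\#H(I)\le\frac2m\#A^*(I)$ for every strip $I$.

Let $b(I)$ be the number of walls built at $I$, and let $x\in\R$. Applied to the strip of level $0$ that contains $x$, our bound gives $\sum_{I\ni x}b(I)\le\frac2m\sum_{I\ni x}\#A(I)$. We integrate over $x$ and use~\eqref{eq:widths} to get
\[
\sum_I 3|I|\,b(I)\le\frac6m\sum_I|I|\cdot\#A(I)\le\frac{12}{m}\sum_{s\in\OPT}w_{j(s)}\le\frac{36\rho}{\eps m}\OPT\le\eps\cdot\OPT.\qedhere
\]
\end{proof}

\subparagraph{Cells.}
For each strip $I$ and each gap $(h,h')$ of $H(I)$, we call $C=I\times[h,h')$ a \emph{cell} and give it the level of $I$. Here $h=-\infty$ and $h'=\infty$ are allowed. The cells of each level partition the plane, and each cell of level $j<L$ lies in a cell of level $j+1$, its \emph{parent}. We define
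\begin{itemize}
\item $S(C)$ as the set of segments of $A^*(I)$ with heights in $(h,h')$, together with the walls for $h$ and $h'$ where these are finite, so that $\#S(C)\le2m+1$, and
\item $X(C)$ as the set of shapes anchored in $C$ that are not stabbed by $S(C')$ for any cell $C'\supseteq C$, including $C'=C$.
\end{itemize}
Intuitively, we buy $S(C)$ on entering $C$, and $X(C)$ is what remains to be stabbed. The next lemma shows that we make progress on each level.

\begin{lemma}\label{lem:progress}
Let $C$ be a cell of level $j$. Every segment $s\in\OPT$ that stabs a shape $K\in X(C)$ has $j(s)<j$. In particular, $X(C)=\emptyset$ if $j=0$.
\end{lemma}
\begin{proof}
Suppose that $j(s)\ge j$, and let $C'=I\times[h,h')$ be the cell of level $j(s)$ that contains~$C$. By Definition~\ref{def:slidable}(i) we have $x_K\in s^+\cap I$. Hence $s\in A(I)$ and $s^+\subseteq3I$. If $y(s)\in(h,h')$, then $s\in S(C')$. Otherwise, $h$ or $h'$ lies between $y_K$ and $y(s)$, and the wall for this height stabs $K$ by Definition~\ref{def:slidable}(ii). In both cases $S(C')$ stabs $K$, which contradicts $K\in X(C)$.
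\end{proof}

Every wall lies at the height of a candidate. By Lemma~\ref{lem:candidates}, we can trim it to a candidate, or drop it, without changing the shapes it stabs. We may therefore use walls in buy operations and in descriptions of $q$-simple sets.

\begin{lemma}\label{lem:cost}
If $q\ge2m+1$ and $X(C)$ is $q$-simple for every cell $C$, then $f(\K)\le(1+3\eps)\OPT$.
\end{lemma}
\begin{proof}
Regard $\R^2$ as the parent of the cells of level $L$, with $S(\R^2):=\emptyset$ and $X(\R^2):=\K$. Consider any parent $P$. By finitely many split operations, first vertical and then horizontal ones, we partition $X(P)$ according to the child $C$ of $P$ that contains the anchor. In the part for $C$ we buy $S(C)\setminus S(P)$, which leaves exactly $X(C)$. Operations that change nothing are skipped. Thus
\[
f(X(P))\le\sum_{C\text{ child of }P}\Bigl(c\bigl(S(C)\setminus S(P)\bigr)+f(X(C))\Bigr).
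\]
We apply this on all levels. By Lemma~\ref{lem:progress}, nothing remains on level $0$. So $f(\K)$ is at most the sum of $c(S(C)\setminus S(P))$ over all cells $C$, where $P$ is the parent of $C$.

Let $C$ be a cell of the strip $I$. Its gap is contained in the gap of $P$. Hence a member of $S(C)$ that was assigned to, or built at, a strip larger than $I$ also belongs to $S(P)$. So $S(C)\setminus S(P)$ contains only segments of $A(I)$ and walls built at $I$. Each of the former occurs in at most one cell of $I$, and each of the latter in two. By~\eqref{eq:shift} and Lemma~\ref{lem:walls}, the sum is at most $(1+\eps)\OPT+2\eps\cdot\OPT$.
\end{proof}

\begin{theorem}\label{thm:qptas}
For every $\eps\in(0,1]$, $k$-\stabbing{} for shapes that satisfy the hourglass condition can be approximated within a factor of $1+\eps$ in time $(kn)^{O(\eps^{-2}\log n)}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:hourglass} we can take $\rho=1$. A cell $C$ is contained in at most $L+1$ cells. So, by its definition, $X(C)$ is $q$-simple for $q:=(L+1)(2m+1)=O(\eps^{-2}\log n)$, with $B=C$ and $t=\infty$. Apply Lemmas~\ref{lem:runtime} and~\ref{lem:cost} with $\eps/3$ in place of $\eps$.
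\end{proof}

\section{PTAS for pieces with a bounded ratio of widths}\label{sec:ptas}

In this section, we replace the hourglass condition by the assumption that $w(R)\ge\delta\, w(R')$ for any two rectangles $R,R'$ of the same shape, where $\delta\in(0,1]$. We show that the same algorithm succeeds with a value of $q$ that does not depend on $n$.

Let $\rho:=1+2k/\delta$, and suppose that a segment $s$ stabs a shape $K$. Then one rectangle of $K$ has width at most $|s|$, so all of them have width at most $|s|/\delta$. Thus $\pi(K)$ is an interval of length at most $k|s|/\delta$ that intersects $\pi(s)$, which gives
\begin{equation}\label{eq:contained}
\pi(K)\subseteq s^+ .
\end{equation}
The heights of the points of $K$ form an interval that contains $y_K$ and $y(s)$. Hence $K$ is $\rho$-slidable, and the construction and the lemmas of Section~\ref{sec:analysis} apply. It remains to observe that we can now describe $X(C)$ without referring to the cells that contain $C$.

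\begin{lemma}\label{lem:forget}
For every cell $C=I\times[h,h')$ we have
\[
X(C)=\{K\in\K : (x_K,y_K)\in C\text{ and }|\pi(K)|\le|I|\}-S(C).
\]
\end{lemma}
\begin{proof}
Let $K\in X(C)$, and let $s\in\OPT$ stab $K$. By Lemma~\ref{lem:progress}, the level of $s$ is smaller than that of $I$. So \eqref{eq:contained} and~\eqref{eq:widths} give $|\pi(K)|\le|s^+|\le|I|$, and $K$ belongs to the right-hand side.

Conversely, let $K$ belong to the right-hand side. Then $\pi(K)\subseteq3I$. Since the walls in $S(C)$ do not stab $K$, it has no point at height $h$ or $h'$. As $K$ is connected and anchored in $C$, it lies strictly between these heights. Suppose that $K$ is stabbed by some $s\in S(C')$, where $C'\supseteq C$ is a cell of a strip $I'$. Then $y(s)\in(h,h')$. This gap contains no height of $H(I')\subseteq H(I)$, so $s$ is not one of the walls of $C'$. Therefore $s\in A^*(I')\subseteq A^*(I)$, and hence $s\in S(C)$, a contradiction. Thus $K\in X(C)$.
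\end{proof}

\begin{theorem}\label{thm:ptas}
Suppose that the widths of the rectangles of each shape differ by a factor of at most $1/\delta$. Then, for every $\eps\in(0,1]$, $k$-\stabbing{} can be approximated within a factor of $1+\eps$ in time $(kn)^{O(k/(\delta\eps^2))}$. In particular, there is a PTAS for all constants $k$ and $\delta$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:forget}, every set $X(C)$ is $q$-simple for $q:=2m+1=O(k/(\delta\eps^2))$. Apply Lemmas~\ref{lem:runtime} and~\ref{lem:cost} with $\eps/3$ in place of $\eps$.
\end{proof}

\appendix
\section{Missing proofs from Sections~\ref{sec:preliminaries} and~\ref{sec:qptas}}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:candidates}}
\candidates*
\begin{proof}
Let $s$ stab some shape. Trim $s$ to the leftmost and the rightmost input $x$-coordinate in $\pi(s)$. This does not change which input rectangles it stabs, and the second claim follows. Next, move $s$ up to the least input $y$-coordinate that is at least $y(s)$. It does not pass the top edge of any rectangle that it stabbed, so it still stabs all of them. Hence every solution can be turned into a set of candidates of no larger cost, and it suffices to keep one segment per shape.
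\end{proof}

\subsection{Proof of Lemma~\ref{lem:runtime}}
\runtime*
\begin{proof}
Boxes select $O(n^4)$ different sets of anchors, and thresholds select at most $n+1$ different sets of shapes. There are at most $((2kn)^3+1)^q$ sets of at most $q$ candidates. So we can list all $q$-simple sets in time $(kn)^{O(q)}$. We store them as $n$-bit vectors in a sorted table, so that different descriptions of the same set share one entry. For each entry we try at most $2n$ split operations and $(kn)^{O(q)}$ buy operations. Each of them takes polynomial time and at most two searches in the table.
\end{proof}

\end{document}
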